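\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nee}{\mathrm{ne}}
\newcommand{\vac}{|0\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
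\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A closed formula for the free field realization\\ of quantum affine W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for free generators of all conformal weights of the quantum affine $W$-algebra attached to an arbitrary good datum, at an arbitrary level, and hence for its complete free field realization.
\end{abstract}

\section{Introduction}

Many chiral algebras of (super)conformal field theory are obtained by quantum Hamiltonian reduction \cite{KRW}, \cite{KW04}. The input of this construction is a \emph{datum} $(\fg,x,f,k)$. Here $\fg$ is a basic Lie superalgebra with a fixed non-degenerate even invariant supersymmetric bilinear form $(.|.)$, $k$ is a scalar, $x$ is an even element whose adjoint eigenspaces form a grading $\fg=\bigoplus_{j\in\frac12\ZZ}\fg_j$, and $f\in\fg_{-1}$ is even. We always assume that
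\begin{equation}\label{eq:half}
\ad f:\fg_{1/2}\to\fg_{-1/2}\quad\text{is bijective}.
\end{equation}
The datum is \emph{good} if the centralizer $\fg^f$ lies in $\fg_{\le0}$, or, equivalently, if the sequence
\begin{equation}\label{eq:good}
0\to\fg^f\to\fg_{\le1/2}\xrightarrow{\ \ad f\ }\fg_{<0}\to0
\end{equation}
is exact. This implies (\ref{eq:half}), and it holds whenever $x$ and $f$ come from an $s\ell_2$-triple.

The output is the vertex algebra $W^k(\fg,x,f)$. It is the homology of a complex $\C$ built from the universal affine vertex algebra $V^k(\fg)$, charged fermions $F^{\ch}$ and neutral fermions $F^{\nee}$. For a good datum, Theorem 4.1 of \cite{KW04} identifies it with a subalgebra of $\Cb=V^{B_0}(\fg_{\le0})\otimes F^{\nee}$, where $B_0$ is a shifted level. This subalgebra has one free generator $J^{\{v\}}$ of conformal weight $\Delta$ for each vector $v$ of a basis of $\fg^f_{1-\Delta}$. Sending $\fg_{<0}$ to zero gives a homomorphism
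\begin{equation}\label{eq:ffr}
W^k(\fg,x,f)\to V^{B_0}(\fg_0)\otimes F^{\nee},
\end{equation}
called the free field realization (FFR). To know it explicitly one has to know the generators.

They are produced by a recursion, due to de Boer and Tjin \cite{BT} and extended in \cite{KW04}, each step of which requires solving a linear equation in the complex. Closed expressions exist for special families, such as the principal and rectangular $W$-algebras of type $A$ \cite{FL}, \cite{AM}; see \cite{IIM} for recent work on exceptional types. General formulas exist in low conformal weight. Weights $1$ and $\frac32$ were treated in \cite{KRW}, \cite{KW04}. Kac and Wakimoto \cite{KW22} then found $J^{\{f\}}$ and proved that it equals $-(k+h^\vee)L$, where $L$ is the conformal vector; for integer gradings of $s\ell_n$ this goes back to \cite{BT}. More recently, generators of weight $2$ for $W$-algebras of simple Lie algebras, and their images under (\ref{eq:ffr}), were written out by Adamovi\'c, Dai and Sun \cite[Section 6]{ADS}. We know of no general formula in weight greater than $2$, and Remark 6.1 of \cite{KW22} suggests that a complete FFR cannot be written down in general.

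The main result of this paper, Theorem \ref{th:1}, is such a formula. For every good datum, at every level, and for every $v\in\fg^f_{1-\Delta}$, one may take
\[
J^{\{v\}}=\pi\Big(\prod_{m=1}^{2\Delta}\Big(1-\frac{\E}{m}\Big)^{2\Delta+1-m}v\Big).
\]
Here $\E$ is an operator on $V^k(\fg)$, quadratic in the currents, and $\pi:V^k(\fg)\to\Cb$ is a substitution in PBW monomials. Theorem \ref{th:2} expands the right-hand side as a finite sum of normally ordered monomials, indexed by trees and forests, with explicit rational coefficients. This gives the complete FFR (Corollary \ref{cor:ffr}). Theorem \ref{th:3} describes the $W$-algebra, with all its products, in terms of $V^k(\fg)$ alone. The two main theorems of \cite{KW22} are recovered, under their hypothesis (\ref{eq:half}), by evaluating $\pi$ on $L$ (Section 7.1). In Appendix A we show that the same formula gives PBW generators of all finite $W$-algebras. The formulas are uniform, but they are not short: in high weight they contain many terms that cancel.

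Projecting onto the kernel of an operator by a product over its non-zero eigenvalues is an old device. It goes back to L\"owdin \cite{Low}, and \v{C}ap and Sou\v{c}ek \cite{CS} use it for an operator which, like ours, is only triangular. Projectors onto Whittaker vectors, of a different form, were constructed by Sevostyanov \cite{S} for $q$-$W$-algebras and by Kalmykov \cite{Ka} for the mirabolic subalgebra of $g\ell_N$. The completion in Theorem \ref{th:3} is modelled on the one used by Losev \cite{Los} for finite $W$-algebras.

We work over an algebraically closed field $\FF$ of characteristic $0$.

\section{The complex $(\C,d_{(0)})$, its projection $\pi$ and its filtration}

We follow the notation of \cite{KW22}. Let $\{u_i\}_{i\in S}$ be a basis of $\fg$ with $u_i\in\fg_{m_i}$ of parity $p(i)$, and define $u^i$ by $(u_i|u^j)=\delta_{ij}$. The subsets $S_{>0},S_j,\dots$ index the bases of $\fg_{>0},\fg_j,\dots$, and $p_{>0},p_j,\dots$ are the projections onto these subspaces. Put $V=V^k(\fg)$, so that $[a_\lambda b]=[a,b]+\lambda k(a|b)$ for $a,b\in\fg$. The charged fermions $\varphi_i,\varphi^i$ $(i\in S_{>0})$ have parity $p(i)+1$ and satisfy $[{\varphi_i}_\lambda\varphi^j]=\delta_{ij}$. The neutral fermions $\Phi_i$ $(i\in S_{1/2})$ have parity $p(i)$ and satisfy $[{\Phi_i}_\lambda\Phi_j]=(f|[u_i,u_j])$; their duals are defined by $[{\Phi_i}_\lambda\Phi^j]=\delta_{ij}$. For $a\in\fg$, the fermions $\varphi_a$ and $\Phi_a$ correspond to $p_{>0}a$ and $p_{1/2}a$.

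The differential of $\C=V\otimes F^{\ch}\otimes F^{\nee}$ is the zero mode $d_{(0)}$ of
\begin{equation}\label{eq:d}
d=\sum_{i\in S_{>0}}:\varphi^i\big((-1)^{p(i)}u_i+(f|u_i)+\Phi_{u_i}\big):+\frac12\sum_{i,j\in S_{>0}}(-1)^{p(i)}:\varphi^i\varphi^j\varphi_{[u_j,u_i]}:.
\end{equation}
Zero modes of elements of $F^{\ch}\otimes F^{\nee}$ annihilate $V$. Therefore
\begin{equation}\label{eq:dV}
d_{(0)}a=\sum_{j\in S_{>0}}\sum_{n\ge0}(-1)^{p(j)}\varphi^j_{(-n-1)}(u_j)_{(n)}a\qquad(a\in V).
\end{equation}
The differential lowers by $1$ the \emph{charge}, which is $1$ on $\varphi_i$, $-1$ on $\varphi^i$, and $0$ on the other generators. It preserves the \emph{conformal weight}, which is $1-m_i$ on $u_i$ and $\varphi_i$, $m_i$ on $\varphi^i$, and $\frac12$ on $\Phi_i$. The latter grading exists for all $k$, including $k=-h^\vee$.

By a \emph{monomial} in a list of elements $g_1,g_2,\dots$ we mean a vector
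\[
(g_{i_1})_{(-n_1-1)}\cdots(g_{i_s})_{(-n_s-1)}\vac,\qquad n_1,\dots,n_s\ge0,
\]
that is, a normally ordered product of the elements $\partial^ng_i/n!$. It is \emph{ordered} if the pairs $(i,n)$ do not decrease lexicographically and no odd factor is repeated.

For $a\in\fg$ put
\[
J^{(a)}=a+a^{\ch},\qquad a^{\ch}=\sum_{i,j\in S_{>0}}(-1)^{p(i)}([a,u_j]|u^i):\varphi_i\varphi^j:.
\]
We use the following facts from \cite{KRW} and \cite[Sections 2 and 4]{KW04}. First,
\begin{align}
d_{(0)}\varphi_a&=J^{(a)}+(f|a)+(-1)^{p(a)}\Phi_a&&(a\in\fg_{>0}),\label{eq:dphi}\\
[{J^{(a)}}_\lambda J^{(b)}]&=J^{([a,b])}+\lambda B_0(p_0a,p_0b)&&(a,b\in\fg_{\le0}),\label{eq:JJ}
\end{align}
where $B_0=k(.|.)+\frac12(\kappa-\kappa_0)$ and $\kappa,\kappa_0$ are the Killing forms of $\fg,\fg_0$. Second, let $\C_+$ and $\C_-$ be the subalgebras generated, respectively, by the two lists
\begin{equation}\label{eq:gens}
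\varphi_i,\ d_{(0)}\varphi_i\ \ (i\in S_{>0});\qquad J^{(u_i)}\ (i\in S_{\le0}),\ \ \Phi_i\ (i\in S_{1/2}),\ \ \varphi^i\ (i\in S_{>0}).
\end{equation}
Both are subcomplexes, spanned by the ordered monomials in their generators. The $\lambda$-brackets of the generators of $\C_+$ are linear combinations of these generators. The inclusion $\C_-\subset\C$ induces an isomorphism in homology.

The ordered monomials in the whole list (\ref{eq:gens}) form a basis of $\C$. Indeed, modulo terms with fewer currents they are the ordered monomials in $u_i,\varphi_i,\Phi_i,\varphi^i$. The complex $\C_-$ has no elements of positive charge, and its part of charge $0$ is $\Cb$. So the $0$-th homology of $\C$ is the space of closed elements of $\Cb$. For a good datum it is all of $W^k(\fg,x,f)$ \cite[Theorem 4.1(c)]{KW04}.

Let $\I$ be the sum of the subspaces $c_{(-n-1)}\C$, where $n\ge0$ and $c$ runs over the generators of $\C_+$. For an analogue of the next statement for finite $W$-algebras, see \cite[Section 2]{BGK}.

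\begin{proposition}\label{prop:pi}
(a) One has $\C=\I\oplus\C_-$, and $\I$ is an acyclic subcomplex. The projection $\pi:\C\to\C_-$ along $\I$ commutes with $d_{(0)}$ and $\partial$ and preserves both gradings.

(b) For $a\in\fg$ one has
\begin{equation}\label{eq:pi1}
\pi(a)=J^{(p_{\le0}a)}-(f|a)-(-1)^{p(a)}\Phi_a.
\end{equation}
For $a_1,\dots,a_r\in\fg_{>0}$, $a_{r+1},\dots,a_s\in\fg_{\le0}$ and $n_i\ge0$ one has
\begin{equation}\label{eq:pi2}
\pi\big((a_1)_{(-n_1-1)}\cdots(a_s)_{(-n_s-1)}\vac\big)=\pi(a_1)_{(-n_1-1)}\cdots\pi(a_s)_{(-n_s-1)}\vac.
\end{equation}
\end{proposition}

\begin{proof}
(a) The operators $c_{(-n-1)}$ span a Lie superalgebra. Hence $\I$ is spanned by those ordered monomials in (\ref{eq:gens}) that contain a generator of $\C_+$, and $\C=\I\oplus\C_-$. The subspace $\I$ is graded. It is invariant under $d_{(0)}$ and $\partial$, because these are derivations and $d_{(0)}^2=0$. It is acyclic because $H(\C_-)=H(\C)$.

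(b) Let $\I'=\sum_{i,n}(\varphi_i)_{(-n-1)}\C\subset\I$ and $M=V\otimes F^{\nee}$. For $n\ge0$ the operator $a^{\ch}_{(-n-1)}$ preserves $\I'$, since its bracket with $(\varphi_i)_{(-m-1)}$ is a combination of the $(\varphi_j)_{(-m-n-2)}$. It maps $M$ to $\I'$, since $\partial^na^{\ch}\in\I'$. So a monomial in currents and neutral fermions does not change modulo $\I'$ if some of its currents $a$ are replaced by $J^{(a)}$. By (\ref{eq:dphi}), it follows that
\[
a_{(-n-1)}b\equiv-\big((f|a)+(-1)^{p(a)}\Phi_a\big)_{(-n-1)}b\mod\I\qquad(a\in\fg_{>0},\ b\in M).
\]
The operators on the right supercommute with each other and with all currents. We can therefore apply this congruence to $a_1,\dots,a_r$ in turn, and then replace the remaining $a_i$ by $J^{(a_i)}$. The result lies in $\C_-$, which proves (\ref{eq:pi1}) and (\ref{eq:pi2}).
\end{proof}

Next we introduce a decreasing filtration. Put $\tilde a=a+(f|a)\vac$ for $a\in\fg$, and let $\G$ be the span of the $\tilde u_i,\varphi_i,\varphi^i,\Phi_i$. For $g,g'\in\G$ one has
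\begin{equation}\label{eq:comm}
[g_{(m)},g'_{(n)}]=g''_{(m+n)}+\delta_{m+n,-1}\,\omega(g,g')+m\,\delta_{m+n,0}\,\beta(g,g'),
\end{equation}
with $g''\in\G$ and scalars $\omega(g,g')$, $\beta(g,g')$. In particular,
\begin{equation}\label{eq:omega}
\omega(\tilde a,\tilde b)=-(f|[a,b])=(a|[f,b]).
\end{equation}
Give the operator $g_{(n)}$ the \emph{order} $-2n-1$. Let $\F^p$ be the span of the vectors obtained by applying to $\vac$ a product of operators $g_{(n)}$ ($g\in\G$, $n\in\ZZ$) of total order at least $p$. This subspace is graded by charge and by conformal weight. We write $\F^pV=\F^p\cap V$. The \emph{symbol} of an element of $\F^p\setminus\F^{p+1}$ is its class in $\F^p/\F^{p+1}$.

\begin{lemma}\label{lem:F}
(a) The ordered monomials of order $\ge p$ in a basis of $\G$ form a basis of $\F^p$. Thus $\F^0=\C$, and $\gr\C$ is the free supercommutative algebra on the $g_{(-n-1)}$, where $n\ge0$ and $g$ runs over this basis. On $\gr\C$ the operator $g_{(-n-1)}$ acts by multiplication, and $g_{(n)}$ acts as the derivation $g'_{(-m-1)}\mapsto\delta_{mn}\,\omega(g,g')$.

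(b) If $a\in\F^p$ and $b\in\F^q$, then $a_{(n)}b\in\F^{p+q-2n-2}$. In particular, $d_{(0)}\F^p\subset\F^p$.

(c) The ordered monomials of order $\ge p$ in the list (\ref{eq:gens}) also form a basis of $\F^p$. Hence $\pi(\F^p)\subset\F^p$, and $\pi$ annihilates the elements of $\F^p$ of conformal weight less than $p/2$.
\end{lemma}

\begin{proof}
(a) When non-zero, the three terms on the right of (\ref{eq:comm}) have order exceeding that of $g_{(m)}g'_{(n)}$ by $1$, $0$ and $2$, respectively. So reordering never lowers the order, and only the second term survives in $\gr\C$. Now apply the PBW theorem.

(b) Use induction on the length of the monomial $a$. If $a=g_{(-m-1)}a'$, then $a_{(n)}$ is a locally finite linear combination of products of $g_{(r)}$ and $a'_{(s)}$ with $r+s=n-m-1$, which gives the claim. By (\ref{eq:d}), $d\in\F^2$.

(c) The elements (\ref{eq:gens}) are congruent modulo $\F^2$ to a basis of $\G$. By (a) and (b), the ordered monomials of order $p$ in them lie in $\F^p$ and map to a basis of $\F^p/\F^{p+1}$. Since all these monomials form a basis of $\C$, the first claim follows. The map $\pi$ either fixes or annihilates each of them. Finally, all generators of $\C_-$ have conformal weight at least $\frac12$, so a monomial of order $q$ in them has conformal weight at least $q/2$.
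\end{proof}

\section{A formula for the elements $J^{\{v\}}$ and the FFR of $W^k(\fg,x,f)$}

From now on the datum is good, unless stated otherwise, and $W=W^k(\fg,x,f)$. Let $\{v_i\}$ be a basis of $\fg^f$ compatible with the grading and the parity. By (\ref{eq:good}) we can choose elements $w^j\in\fg_{1-m_j}$ of parity $p(j)$ such that
\begin{equation}\label{eq:w}
[f,w^j]=u^j\qquad(j\in S_{>0}).
\end{equation}
The $v_i$ and the $w^j$ together form a basis of $\fg_{\le1/2}$. Define an operator on $V$ by
\begin{equation}\label{eq:E}
\E=\sum_{j\in S_{>0}}\sum_{n\ge0}(w^j)_{(-n-1)}(u_j)_{(n)}.
\end{equation}
The sum is finite on each vector, and $\E$ preserves the conformal weight. For integers $p\ge1$ and $N\ge0$ put
\[
b_p(z)=\prod_{m=1}^p\Big(1-\frac zm\Big),\qquad P_N(z)=b_1(z)\cdots b_N(z)=\prod_{m=1}^N\Big(1-\frac zm\Big)^{N+1-m}.
\]

\begin{theorem}\label{th:1}
Let $(\fg,x,f,k)$ be a good datum, with arbitrary $k\in\FF$.

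(a) If $a\in V$ has conformal weight $\Delta$, then the element
\begin{equation}\label{eq:main}
J^{\{a\}}=\pi\big(P_N(\E)\,a\big)\in\Cb,\qquad N\ge2\Delta,
\end{equation}
does not depend on $N$ and is $d_{(0)}$-closed.

(b) The elements $J^{\{v_i\}}$ freely generate $W$, and $J^{\{v_i\}}\equiv J^{(v_i)}\bmod\F^2$.

(c) The linear map $a\mapsto J^{\{a\}}$ commutes with $\partial$, and it maps the subalgebra $V^k(\fg^f)$ of $V$ bijectively onto $W$.
\end{theorem}

We now expand (\ref{eq:main}) into monomials. Let $\hat\fg=\fg[t,t^{-1}]\oplus\FF1$, with the bracket
\[
[at^m,bt^n]=[a,b]t^{m+n}+km\,\delta_{m,-n}(a|b)1.
\]
It acts on $V$ by $at^n\mapsto a_{(n)}$, and it is the direct sum of the subalgebras
\[
\fl=t^{-1}\fg_{>0}[t^{-1}],\qquad\fm=t^{-1}\fg_{\le0}[t^{-1}]\oplus\FF1,\qquad\fr=\fg[t].
\]
Let $p_\fl$ and $p_\fr$ be the corresponding projections. Using (\ref{eq:pi1}), define a linear map
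\begin{equation}\label{eq:gamma}
\gamma:\fl\oplus\fm\to\End\Cb,\qquad\gamma(at^{-n-1})=\pi(a)_{(-n-1)},\quad\gamma(1)=1.
\end{equation}
A \emph{diagram} $\Gamma$ of size $r$ consists of the following:
\begin{itemize}
\item indices $j_i\in S_{>0}$ and integers $0\le n_i\le i$, for $i=1,\dots,r$;
\item a rooted tree $T$ and a rooted forest $T'$ on the set $\{0,\dots,r\}$, in each of which a parent is smaller than its children;
\item a rooted forest $T''$ on the set of roots of $T'$, in which a parent is larger than its children.
\end{itemize}
Given $v\in\fg^f$, put $X_0=vt^{-1}$, $X_i=w^{j_i}t^{-n_i-1}$ and $U_i=u_{j_i}t^{n_i}$. Attach to the vertices of $T$, $T'$ and $T''$ the iterated commutators
\begin{align}
y_i&=[U_{c_s},\dots[U_{c_2},[U_{c_1},X_i]]\dots],\label{eq:y}\\
y'_i&=[p_\fr y'_{c_1},[p_\fr y'_{c_2},\dots[p_\fr y'_{c_s},y_i]\dots]],\label{eq:yp}\\
y''_i&=[\dots[[(1-p_\fr)y'_i,\,p_\fl y''_{c_1}],p_\fl y''_{c_2}],\dots,p_\fl y''_{c_s}].\label{eq:ypp}
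\end{align}
Here $c_1<\dots<c_s$ are the children of $i$ in $T$, $T'$ and $T''$, respectively; if $s=0$, no bracket is taken. If $l_1<\dots<l_q$ are the roots of $T''$, let
\[
M_\Gamma(v)=\pm\,\gamma(y''_{l_q})\cdots\gamma(y''_{l_1})\vac.
\]
Each of $X_r,U_r,\dots,X_1,U_1,X_0$ occurs exactly once in this expression. The sign is that of the permutation of the odd ones among them, relative to the order just listed. In particular, it is $+$ if $\fg$ is a Lie algebra.

\begin{theorem}\label{th:2}
For $v\in\fg^f_{1-\Delta}$ one has
\begin{equation}\label{eq:trees}
J^{\{v\}}=\sum_{r=0}^{\Delta(2\Delta+1)}(-1)^r\sigma_r\sum_{\Gamma\ \text{of size}\ r}M_\Gamma(v),
\end{equation}
where $\sigma_r$ is the $r$-th elementary symmetric function of the numbers $1/m$ $(1\le m\le2\Delta)$, the number $1/m$ being taken $2\Delta+1-m$ times.
\end{theorem}

The level enters (\ref{eq:trees}) only through the bracket of $\hat\fg$, so the coefficients are polynomials in $k$. Applying the homomorphism $\Cb\to V^{B_0}(\fg_0)\otimes F^{\nee}$ gives the complete FFR.

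\begin{corollary}\label{cor:ffr}
For any good datum, the image of the generator $J^{\{v\}}$ under the FFR (\ref{eq:ffr}) is the right-hand side of (\ref{eq:trees}), with $\pi(a)$ replaced in (\ref{eq:gamma}) by
\[
p_0a-(f|a)-(-1)^{p(a)}\Phi_a.
\]
\end{corollary}

The last theorem concerns products. Let $\hat V$ be the direct sum over $\Delta$ of the completions of the conformal weight spaces $V_\Delta$ with respect to the filtration $\F$. By Lemma \ref{lem:F}, all $n$-th products and the map $\pi:V\to\Cb$ extend to $\hat V$ by continuity. Let
\[
Z=\{a\in\hat V\mid u_{(n)}a=0\ \text{for all}\ u\in\fg_{>0},\ n\ge0\}.
\]

\begin{theorem}\label{th:3}
The limit $\Pi=\lim_{N\to\infty}P_N(\E)$ exists and is a projector of $\hat V$ onto $Z$. The subspace $Z$ is closed under all $n$-th products, and $\pi$ maps it onto $W$ and preserves these products. Thus $W\simeq Z/(Z\cap\ker\pi)$, and
\[
{J^{\{a\}}}_{(n)}J^{\{b\}}=\pi\big((\Pi a)_{(n)}(\Pi b)\big)\qquad(a,b\in V,\ n\in\ZZ).
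\]
\end{theorem}

\begin{remark}
Goodness cannot be replaced by (\ref{eq:half}) in Theorem \ref{th:1}. Take $\fg=s\ell_2$ with its principal grading, $f=0$, and $0\ne v\in\fg_{-1}$. By \cite[(2.6)]{KW04}, $J^{(x)}$ is closed and $J^{(v)}$ is not. So no element of $J^{(v)}+\FF:J^{(x)}J^{(x)}:+\,\FF\,\partial J^{(x)}$ is closed.
\end{remark}

\section{Proof of Theorem \ref{th:1}}

For $\alpha=(j,n)\in S_{>0}\times\ZZ_{\ge0}$ put
\[
X_\alpha=(w^j)_{(-n-1)},\qquad U_\alpha=(u_j)_{(n)},\qquad|\alpha|=2n+1,
\]
so that $\E=\sum_\alpha X_\alpha U_\alpha$. Since $(f|w^j)=0$ and $n\ge0$, the operators $X_\alpha$ and $U_\alpha$ are modes of $\tilde w^j$ and $\tilde u_j$, of orders $|\alpha|$ and $-|\alpha|$. Hence $\E$ preserves each $\F^qV$.

\begin{lemma}\label{lem:euler}
On $\F^qV/\F^{q+1}V$ the operator $\E$ is diagonalizable, with eigenvalues in $\{0,1,\dots,q\}$. It annihilates the symbols of the monomials in the $v_i$.
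\end{lemma}

\begin{proof}
Take the basis of $\fg$ formed by the $v_i$, the $w^j$ and a basis of $\fg_{\ge1}$. By (\ref{eq:omega}) and (\ref{eq:w}), $\omega(\tilde u_i,\tilde w^j)=\delta_{ij}$ for $i,j\in S_{>0}$, while $\omega(\tilde u_i,\tilde b)=0$ for $b\in\fg^f+\fg_{\ge1}$. By Lemma \ref{lem:F}(a), $U_\alpha$ therefore acts on $\gr V$ as $\partial/\partial X_\alpha$. So $\E$ multiplies a monomial by the number of its factors $X_\alpha$. A monomial of order $q$ has at most $q$ factors.
\end{proof}

\begin{lemma}\label{lem:shift}
For every $\beta$ one has
\[
U_\beta\,\E=(\E+1)\,U_\beta+\sum_\alpha B_{\beta\alpha}U_\alpha,
\]
where $B_{\beta\alpha}$ maps $\F^qV$ to $\F^{q+|\alpha|-|\beta|+1}V$ for all $q$.
\end{lemma}

\begin{proof}
Let $\beta=(i,m)$ and $\alpha=(j,n)$. Then
\[
[U_\beta,\E]=\sum_\alpha[U_\beta,X_\alpha]U_\alpha+\sum_\alpha(-1)^{p(i)p(j)}X_\alpha[U_\beta,U_\alpha].
\]
In the first sum we have
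\[
[U_\beta,X_\alpha]=\delta_{\alpha\beta}+\widetilde{[u_i,w^j]}_{(m-n-1)}+km\,\delta_{m,n+1}(u_i|w^j).
\]
The first term contributes $U_\beta$. The second has order $2n-2m+1=|\alpha|-|\beta|+1$. The third is a scalar, and it occurs only when $|\alpha|-|\beta|+1=-1$.

In the second sum, $[U_\beta,U_\alpha]=[u_i,u_j]_{(m+n)}$ is a linear combination of operators $U_{\alpha'}$ with $|\alpha'|=|\alpha|+|\beta|-1$. So the coefficient $X_\alpha$ of $U_{\alpha'}$ has order $|\alpha'|-|\beta|+1$, as required.
\end{proof}

The next lemma is the main step. It concerns the spaces of approximate invariants
\[
Z^p=\{a\in V\mid U_\alpha a\in\F^{p-|\alpha|}V\ \text{for all}\ \alpha\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:Z}
Z^1=V,\qquad\E Z^p\subset\F^pV\subset Z^p.
\end{equation}

\begin{lemma}\label{lem:step}
For $p\ge1$ one has $b_p(\E)Z^p\subset Z^{p+1}$.
\end{lemma}

\begin{proof}
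Let $a\in Z^p$, fix $\beta$, and put $q=p-|\beta|\le p-1$. By Lemma \ref{lem:shift},
\[
U_\beta\E a\equiv(\E+1)U_\beta a\mod\F^{q+1}V.
\]
Since $\E$ preserves both $Z^p$ and $\F^{q+1}V$, this can be iterated, and we get
\[
U_\beta\,b_p(\E)a\equiv b_p(\E+1)\,U_\beta a\mod\F^{q+1}V.
\]
Now $U_\beta a\in\F^qV$. The space $\F^qV/\F^{q+1}V$ is zero if $q<0$. If $q\ge0$, then by Lemma \ref{lem:euler} the operator $\E+1$ is diagonalizable on it, with eigenvalues among the roots $1,\dots,p$ of $b_p$. In both cases $U_\beta\,b_p(\E)a\in\F^{q+1}V$.
\end{proof}

Since $b_{N+1}(0)=1$, Lemma \ref{lem:step} and (\ref{eq:Z}) give, for all $N\ge0$,
\begin{equation}\label{eq:approx}
P_N(\E)V\subset Z^{N+1},\qquad\big(P_{N+1}(\E)-P_N(\E)\big)V\subset\E Z^{N+1}\subset\F^{N+1}V.
\end{equation}
Let $a$ have conformal weight $\Delta$, and let $N\ge2\Delta$. By Lemma \ref{lem:F}(c), $\pi$ annihilates the elements of $\F^{N+1}$ of conformal weight $\Delta$. So the second formula in (\ref{eq:approx}) shows that (\ref{eq:main}) does not depend on $N$. By (\ref{eq:dV}) we have $d_{(0)}Z^{N+1}\subset\F^{N+1}$. Hence
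\[
d_{(0)}J^{\{a\}}=\pi\big(d_{(0)}P_N(\E)a\big)=0,
\]
which proves (a).

For (b) and (c), let $R\subset\gr\C$ be the subalgebra generated by the $(v_i)_{(-n-1)}$.

\begin{lemma}\label{lem:symbol}
The symbol of any non-zero element of $W$ lies in $R$. A family of elements of $W$, homogeneous in conformal weight, whose symbols form a basis of $R$, is a basis of $W$.
\end{lemma}

\begin{proof}
By (\ref{eq:pi1}) and Lemma \ref{lem:F}(c), the algebra $\gr\Cb$ is freely generated over $R$ by the $\pi(w^j)_{(-n-1)}$. For $a\in\fg_{\le1/2}$, formulas (\ref{eq:dV}) and (\ref{eq:omega}) give
\[
d_{(0)}\pi(a)=\pi(d_{(0)}a)\equiv\sum_{j\in S_{>0}}(-1)^{p(j)}(u_j|[f,a])\varphi^j\mod\F^2.
\]
So $d_{(0)}$ induces a derivation of $\gr\C$ which vanishes on $R$ and sends $\pi(w^j)_{(-n-1)}$ to $\pm\varphi^j_{(-n-1)}$. On $\gr\Cb$ this is the de Rham differential relative to $R$, and its kernel is $R$. This proves the first claim. The second follows, since the filtration is finite on each conformal weight space of $\Cb$.
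\end{proof}

Let $a$ be an ordered monomial of order $p$ in the $v_i$. By Lemma \ref{lem:euler}, $\E a\in\F^{p+1}V$. Using (\ref{eq:pi2}) and Lemma \ref{lem:F}, we get
\[
J^{\{a\}}\equiv\pi(a)\equiv a\mod\F^{p+1}.
\]
In particular $J^{\{v_i\}}\equiv J^{(v_i)}\equiv v_i\bmod\F^2$. By Lemma \ref{lem:F}(b), the monomial in the $J^{\{v_i\}}$ corresponding to $a$ then also has the same symbol as $a$. By Lemma \ref{lem:symbol}, the ordered monomials in the $J^{\{v_i\}}$ form a basis of $W$, and so do the elements $J^{\{a\}}$. Finally, $[\partial,b_{(n)}]=-nb_{(n-1)}$ implies $[\partial,\E]=0$, and $\pi$ commutes with $\partial$. This completes the proof of Theorem \ref{th:1}.

\begin{remark}
One can also pass back from $\Cb$ to the generators. Define a linear map $\tau:\Cb\to W$ on ordered monomials in the $J^{(v_i)}$ and $\pi(w^j)$ by substituting $J^{\{v_i\}}$ for $J^{(v_i)}$ and $0$ for $\pi(w^j)$. By Lemma \ref{lem:symbol}, $1-\tau$ maps $W\cap\F^p$ to $W\cap\F^{p+1}$. Hence
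\[
A=\sum_{s=0}^{2\Delta}\tau(1-\tau)^sA
\]
for $A\in W$ of conformal weight $\Delta$. Taking $A={J^{\{v_i\}}}_{(n)}J^{\{v_j\}}$ expresses the $\lambda$-brackets of $W$ through the generators. We do not obtain for them a compact formula like the one known for classical $W$-algebras \cite{DKV}.
\end{remark}

\section{Proof of Theorem \ref{th:2}}

Since $P_{2\Delta}(z)=\sum_r(-1)^r\sigma_rz^r$, it suffices to show that $\pi(\E^rv)$ is the sum of the $M_\Gamma(v)$ over the diagrams of size $r$. We do this in three steps, which produce $T$, $T'$ and $T''$. Each sign $\pm$ below comes from permuting odd elements, so their product is the sign in the definition of $M_\Gamma(v)$.

First, grade $V$ by letting $a_{(n)}$ have degree $-n$. Each term of $\E$ has degree $1$. So $X_{i-1}U_{i-1}\cdots X_1U_1X_0\vac$ has degree $i$, and $U_i$ annihilates it if $n_i>i$. Thus
\[
\E^rv=\sum_{j_1,\dots,j_r}\ \sum_{0\le n_i\le i}X_rU_r\cdots X_1U_1X_0\vac.
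\]
Move $U_1,U_2,\dots,U_r$, in this order, to the right. As $U_i\vac=0$, the operator $U_i$ must be bracketed with one of the factors numbered $0,\dots,i-1$. Call that factor the parent of $i$. This gives
\begin{equation}\label{eq:s1}
X_rU_r\cdots X_1U_1X_0\vac=\sum_T\pm\,y_r\cdots y_0\vac,
\end{equation}
with $y_i$ as in (\ref{eq:y}).

Second, since $\fr\vac=0$, for any $y_0,\dots,y_r\in\hat\fg$ we have
\[
y_r\cdots y_0\vac=\big((1-p_\fr)y_r\big)y_{r-1}\cdots y_0\vac+\sum_{i<r}\pm\,y_{r-1}\cdots[p_\fr y_r,y_i]\cdots y_0\vac.
\]
In the first term we declare $r$ a root, and in the $i$-th term of the sum we declare it a child of $i$. By induction on $r$,
\begin{equation}\label{eq:s2}
y_r\cdots y_0\vac=\sum_{T'}\pm\prod_{i\ \text{a root of}\ T'}\big((1-p_\fr)y'_i\big)\vac,
\end{equation}
where $y'_i$ is given by (\ref{eq:yp}) and the indices decrease from left to right.

Third, all factors on the right of (\ref{eq:s2}) lie in the subalgebra $\fl\oplus\fm$. The restriction of $\gamma$ to $\fm$ is a homomorphism by (\ref{eq:JJ}). The operators in $\gamma(\fl)$ supercommute with all of $\gamma(\fl\oplus\fm)$, and $\gamma$ vanishes on $[\fl,\fl]\subset t^{-2}\fg_{\ge1}[t^{-1}]$. So the restriction of $\gamma$ to $\fl$ is a homomorphism as well. Extend $\gamma$ linearly to $U(\fl\oplus\fm)=U(\fl)\otimes U(\fm)$ by $\gamma(A_1A_2)=\gamma(A_1)\gamma(A_2)$ for $A_1\in U(\fl)$, $A_2\in U(\fm)$. Then (\ref{eq:pi2}) says that $\pi(A\vac)=\gamma(A)\vac$ for $A\in U(\fl\oplus\fm)$. Moreover,
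\begin{equation}\label{eq:s3}
\gamma(Ay)=\gamma(A)\gamma(y)+\gamma([A,p_\fl y])\qquad(y\in\fl\oplus\fm).
\end{equation}
This is clear for $y\in\fm$. For $y\in\fl$ it follows from $Ay=\pm yA+[A,y]$, because $\gamma(y)$ supercommutes with $\gamma(A)$.

Apply (\ref{eq:s3}) to a product in (\ref{eq:s2}), with $y$ its rightmost factor, and expand $[A,p_\fl y]$ by the Leibniz rule. In the first term of (\ref{eq:s3}) the index of $y$ becomes a root of $T''$. In each of the other terms it becomes a child of a larger index. By induction on the number of factors, $\pi$ maps this product, applied to $\vac$, to
\[
\sum_{T''}\pm\,\gamma(y''_{l_q})\cdots\gamma(y''_{l_1})\vac,
\]
with $y''_i$ as in (\ref{eq:ypp}). Together with (\ref{eq:s1}) and (\ref{eq:s2}), this proves Theorem \ref{th:2}.

\section{Proof of Theorem \ref{th:3}}

The operator $\E$ preserves the filtration, so it extends to $\hat V$. The series (\ref{eq:dV}) and (\ref{eq:E}) remain valid there, because their terms with a given $n$ take values in $\F^{2n+1}$. By (\ref{eq:approx}), the sequence $P_N(\E)$ converges uniformly and its limit $\Pi$ takes values in $Z$. Since $\E Z=0$, it is the identity on $Z$. The subspace $Z$ is closed under products by the formula $[u_{(m)},a_{(n)}]=\sum_{j=0}^m\binom mj(u_{(j)}a)_{(m+n-j)}$.

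Complete each subspace of $\C$ of fixed charge and conformal weight, and let $\hat\C$ be the direct sum. By Lemma \ref{lem:F}, the products, $d_{(0)}$ and $\pi$ extend to $\hat\C$, and $\hat\C=\hat\I\oplus\C_-$, where $\hat\I$ is the closure of $\I$.

\begin{lemma}\label{lem:acyclic}
The complex $\hat\I$ is acyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F}(c), $\gr\C=\gr\C_+\otimes\gr\C_-$ as complexes, and $\gr\I$ is the tensor product of the augmentation ideal of $\gr\C_+$ with $\gr\C_-$. But $\gr\C_+$ is the free supercommutative algebra on the $(\varphi_i)_{(-n-1)}$ and their differentials, so its augmentation ideal is acyclic. Hence $\gr\I$ is acyclic. A closed element of $\hat\I$ can therefore be moved one step further into the filtration by subtracting the differential of an element of the same filtration degree. The sum of the successive corrections converges.
\end{proof}

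By (\ref{eq:dV}), the elements of $Z$ are closed, so $\pi(Z)\subset W$. Since $\pi(\Pi a)=J^{\{a\}}$ for $a\in V$, Theorem \ref{th:1}(c) shows that $\pi(Z)=W$. Now let $a,b\in Z$. By Lemma \ref{lem:acyclic}, $a-\pi(a)$ and $b-\pi(b)$ are exact in $\hat\C$. As $d_{(0)}$ is a derivation of all products,
\[
a_{(n)}b-\pi(a)_{(n)}\pi(b)=d_{(0)}c
\]
for some $c\in\hat\C$ of charge $1$. Apply $\pi$ to this equation. We have $\pi(c)=0$, since $\C_-$ has no elements of positive charge. Hence $\pi(a_{(n)}b)=\pi(a)_{(n)}\pi(b)$, which completes the proof of Theorem \ref{th:3}.

\section{Examples}

\noindent\textbf{7.1 The conformal vector.} In this paragraph we assume only (\ref{eq:half}). For $k\ne-h^\vee$ the conformal vector of $\C$ is the closed element $L=L^\fg+\partial x+L^{\ch}+L^{\nee}$ \cite{KRW}. Here $L^{\nee}=\frac12\sum_{i\in S_{1/2}}:(\partial\Phi^i)\Phi_i:$ lies in $\C_-$. The element $L^{\ch}$ is a combination of the $:\varphi_i\partial\varphi^i:$ and $:(\partial\varphi_i)\varphi^i:$, so it lies in $\I$. The Sugawara vector $L^\fg$, with the currents of $\fg_{>0}$ moved to the left, is given by
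\[
(k+h^\vee)L^\fg=\sum_{i\in S_{>0}}(-1)^{p(i)}:u_iu^i:+\frac12\sum_{i\in S_0}:u^iu_i:-\partial\rho_{>0},
\]
where $2\rho_{>0}=\sum_{i\in S_{>0}}(-1)^{p(i)}[u_i,u^i]$. Formula (\ref{eq:pi2}) now gives
\begin{equation}\label{eq:L}
\begin{split}
-(k+h^\vee)\pi(L)={}&J^{(f)}+\sum_{i\in S_{1/2}}:\Phi_iJ^{(u^i)}:-\frac12\sum_{i\in S_0}:J^{(u^i)}J^{(u_i)}:\\
&+\partial J^{(\rho_{>0})}-(k+h^\vee)\big(\partial J^{(x)}+L^{\nee}\big).
\end{split}
\end{equation}
Since $\sum_i\Phi_i\otimes u^i=\sum_i(-1)^{p(i)}\Phi^i\otimes[f,u_i]$ and $\sum_i:\Phi^i\Phi_i:\,=0$, the right-hand side is the element found in \cite[Theorem 3.1]{KW22}. It is closed because $\pi$ commutes with $d_{(0)}$, and this extends to $k=-h^\vee$ by polynomiality in $k$. The difference $L-\pi(L)$ is exact because $\I$ is acyclic. These are Theorems 3.1 and 3.2 of \cite{KW22}.

For a good datum, (\ref{eq:L}) and the element $J^{\{f\}}$ of Theorem \ref{th:1} agree modulo $\F^2$. So they differ by a differential polynomial in the generators of weight $1$, and they coincide if $\fg_0^f=0$.

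\medskip
\noindent\textbf{7.2 The quadratic terms.} Let $\varpi$ be the projection of $\fg$ onto the span of the $w^j$ along $\fg^f+\fg_{\ge1}$, and let $v\in\fg^f$. Modulo $\F^3$ we have $\E v\equiv\sum_j:w^j[u_j,v]:$. The part of this sum involving $\varpi[u_j,v]$ has eigenvalue $2$ for $\E$, and the rest has eigenvalue $1$. Hence, in every conformal weight,
\[
J^{\{v\}}\equiv J^{(v)}-\sum_{j\in S_{>0}}:\pi(w^j)\,\pi\big((1-\tfrac12\varpi)[u_j,v]\big):\mod\F^3.
\]
For $v\in\fg^f_0$ this is an equality, and only $j\in S_{1/2}$ contribute. For these $j$ one has $\pi(w^j)=(-1)^{p(j)}\Phi^j$, and we recover the formula of \cite{KRW}:
\[
J^{\{v\}}=J^{(v)}+\frac{(-1)^{p(v)}}2\sum_{j\in S_{1/2}}:\Phi^j\Phi_{[u_j,v]}:.
\]

\medskip
\noindent\textbf{7.3 Principal W-algebras.} Let first $\fg=s\ell_2$, with $[x,e]=e$, $[e,f]=2x$ and $(e|f)=1$. Then $\E=\sum_{n\ge0}x_{(-n-1)}e_{(n)}$. In this case $\E$ preserves $V\cap\ker\pi=\sum_n\tilde e_{(-n-1)}V$. Put $A=\,:xx:-\,\partial x$. Modulo $\ker\pi$ one finds
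\[
\E f\equiv2A+(k+2)\partial x,\qquad\E A\equiv2A,\qquad\E\partial x\equiv\partial x.
\]
Therefore
\[
J^{\{f\}}=\pi\big(f-A-(k+2)\partial x\big)=J^{(f)}-:J^{(x)}J^{(x)}:-\,(k+1)\partial J^{(x)},
\]
in agreement with (\ref{eq:L}).

Now let $\fg$ be any simple Lie algebra and let $f$ be principal. Corollary \ref{cor:ffr} writes all generators as differential polynomials in the Cartan currents, by one formula for all types. One may also start from free homogeneous generators $I_1,\dots,I_\ell$ of $S(\fg)^\fg$. Write $I_s$ as a polynomial in the $u_i$, and let $C_s\in V$ be obtained by replacing products by normally ordered products. Substituting $u_i=\tilde u_i-(f|u_i)$ gives $C_s\equiv dI_s(-f)\bmod\F^2$, and the differentials $dI_s(-f)$ form a basis of $\fg^f$ \cite{Ko}. By Lemma \ref{lem:symbol}, the elements $J^{\{C_s\}}$ freely generate $W$ at every level.

\appendix
\section*{Appendix A. Theorem \ref{th:1} for finite W-algebras}
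\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Let $x,f$ satisfy (\ref{eq:good}), and put $\tilde a=a+(f|a)\in U(\fg)$. Let $Q$ be the quotient of $U(\fg)$ by the left ideal generated by the $\tilde a$ with $a\in\fg_{\ge1}$. The finite $W$-algebra $W^{\rm fin}$ is the space of $\ad\fg_{>0}$-invariants in $Q$, with the product induced from $U(\fg)$ \cite{GG}, \cite{DSK}. Explicit generators are known in type $A$ \cite{BK}, \cite{DFV}, and in types $B,C,D$ for even Dynkin gradings \cite{Br}. The problem of finding a general formula is stated in \cite{DFV}. In this appendix we put
\[
\E=\sum_{j\in S_{>0}}w^j\circ\ad u_j\in\End Q,
\]
where $w^j$ acts by left multiplication.

\begin{theorem}
For $v\in\fg^f_{1-\Delta}$ the element $\Theta(v)=P_{2\Delta}(\E)v$ of $Q$ lies in $W^{\rm fin}$. The ordered monomials in the $\Theta(v_i)$ form a basis of $W^{\rm fin}$.
\end{theorem}

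\begin{proof}
To a product $\tilde a_1\cdots\tilde a_s$ with $a_i\in\fg_{j_i}$ attach its Kazhdan degree $K=\sum_i(2-2j_i)$. Let $G^{N,p}\subset Q$ be spanned by the products with $K\le N$ and $s+N-K\ge p$. In the relation $[\tilde a,\tilde b]=\widetilde{[a,b]}-(f|[a,b])$ both terms lower $K$ by $2$. The first raises $s+N-K$ by $1$, and the second preserves it. Hence $G^{N,p}$ has a basis of ordered monomials in the $v_i$ and $w^j$. For these $s\le K$, so $G^{N,N+1}=0$. Also
\[
\tilde a\,G^{N,p}\subset G^{N+2-2j,\,p+1}\quad(a\in\fg_j),\qquad(\ad u_i)G^{N,p}\subset G^{N-2m_i,\,p-1}\quad(i\in S_{>0}),
\]
so that $\E$ preserves $G^{N,p}$.

In the associated graded spaces, $\ad u_j$ acts by deleting a factor $w^j$, the $v_i$ supercommute with all factors, and the $w^j$ supercommute with each other up to constants. So on $G^{N,p}/G^{N,p+1}$ the operator $\E-n$ sends a monomial with $n$ factors $w^j$ to a combination of monomials with fewer such factors. Since $n\le p$, the product $\prod_{n=0}^p(\E-n)$ vanishes on this quotient, and the kernel of $\E$ on it is spanned by monomials in the $v_i$.

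Fix $N=2\Delta$. Let $Z^p$ consist of the $a\in G^{N,0}$ such that $(\ad u_i)a\in G^{N-2m_i,\,p-1}$ for all $i\in S_{>0}$. Then $Z^1=G^{N,0}$, $\E Z^p\subset G^{N,p}\subset Z^p$, and $Z^{N+1}\subset W^{\rm fin}$. We have
\[
(\ad u_i)\E=(\E+1)\ad u_i+\sum_{j\in S_{>0}}\Big(\widetilde{[u_i,w^j]}\,\ad u_j+(-1)^{p(i)p(j)}w^j\ad[u_i,u_j]\Big),
\]
and the last sum maps $Z^p$ to $G^{N-2m_i,\,p}$. The proof of Lemma \ref{lem:step} now gives $b_p(\E)Z^p\subset Z^{p+1}$. Hence $\Theta(v)\in W^{\rm fin}$.

Since $\E v\in G^{2\Delta,2}$, we have $\Theta(v)\equiv v\bmod G^{2\Delta,2}$. So an ordered monomial in the $\Theta(v_i)$, of length $s$ and Kazhdan degree $K$, is congruent to the same monomial in the $v_i$ modulo $G^{K,s+1}$, and hence modulo $G^{N,s+N-K+1}$ for every $N\ge K$. Therefore these monomials are linearly independent. The class of an element of $W^{\rm fin}\cap G^{N,p}$ modulo $G^{N,p+1}$ is annihilated by $\E$, so it is a combination of monomials in the $v_i$. Descending induction on $p$ shows that the monomials in the $\Theta(v_i)$ span $W^{\rm fin}$.
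\end{proof}

\end{document}
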